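\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathcal{S}^n}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Non-uniqueness of admissible Euler flows]
{A short proof of non-uniqueness for admissible solutions of the Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Lellis and Sz\'ekelyhidi proved that, for certain bounded initial data with
compact support, neither the global nor the local energy inequalities restore
uniqueness for the incompressible Euler equations. We give a short and
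self-contained proof of their theorem in every dimension $n\geq 2$. The unknown
is a probability vector on a fixed finite set of velocities, and one explicit
oscillation is added at each step. The iterates converge strongly at every time
because their increments are almost orthogonal. The corresponding result for
isentropic gas dynamics follows as well.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the initial value problem for an ideal
incompressible fluid in $\R^n$, $n\geq 2$:
\begin{equation}\label{e:euler}
\left\{
\begin{array}{l}
\partial_t v+\dv(v\otimes v)+\nabla p=0,\\
\dv v=0,\\
v(\cdot,0)=v^0 .
\end{array}\right.
\end{equation}
By a \emph{weak solution} we mean a field $v\in L^2_{loc}(\R^n\times[0,\infty[)$
which is weakly divergence-free at almost every time and satisfies
\begin{equation}\label{e:weak}
\int_0^\infty\!\!\int_{\R^n}\bigl[v\cdot\partial_t\varphi
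+\langle v\otimes v,\nabla\varphi\rangle\bigr]\,dx\,dt
+\int_{\R^n}v^0\cdot\varphi(\cdot,0)\,dx=0
\end{equation}
for all divergence-free $\varphi\in C_c^\infty(\R^n\times[0,\infty[;\R^n)$.

That weak solutions are not unique was discovered by Scheffer \cite{Sch}.
Shnirelman gave a second construction \cite{Shn1} and found solutions with
decreasing energy \cite{Shn2}. De Lellis and Sz\'ekelyhidi recovered these
results by convex integration in \cite{DS1}, and in \cite{DS2} they showed that
the usual energy conditions, recalled in Section~\ref{s:adm}, are no remedy.
Our purpose is to give a simple proof of the main theorem of \cite{DS2}.

\begin{theorem}[De Lellis--Sz\'ekelyhidi]\label{t:main}
For every $n\geq2$ there is a bounded, compactly supported, divergence-free
field $v^0$ such that \eqref{e:euler} has
\begin{itemize}
\item[(a)] infinitely many weak solutions for which the energy equality holds
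at every time and the local energy equality holds too;
\item[(b)] a weak solution for which the strong energy inequality holds and the
energy equality fails;
\item[(c)] a weak solution for which the weak energy inequality holds and the
strong one fails.
\end{itemize}
All these solutions are bounded, have bounded pressure, and belong to
$C([0,\infty[;L^2_w)$.
\end{theorem}

As in \cite{DS2}, part (a) carries over to the $p$-system of isentropic gas
dynamics with pressure law $P$:
\begin{equation}\label{e:gas}
\left\{
\begin{array}{l}
\partial_t\rho+\dv(\rho v)=0,\\
\partial_t(\rho v)+\dv(\rho v\otimes v)+\nabla[P(\rho)]=0,\\
(\rho,v)(\cdot,0)=(\rho^0,v^0).
\end{array}\right.
\end{equation}

\begin{theorem}[De Lellis--Sz\'ekelyhidi]\label{t:gas}
Let $n\geq 2$ and $P'>0$. For suitable bounded data with $\rho^0\geq1$, the
system \eqref{e:gas} has infinitely many bounded admissible solutions with
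$\rho\geq 1$.
\end{theorem}

The difficulty in Theorem~\ref{t:main} is that $|v|$ has to be controlled at
\emph{every} time, the initial one included. In \cite{DS2} this is achieved by
computing the convex hull of the constraint set, selecting a plane wave in each
cell of a staggered space-time grid, and applying Baire's theorem in
$C([0,T];L^2_w)$. A second iteration, with mollifications, produces $v^0$.
General frameworks built on that scheme can be found in \cite{F,BMT}.

Three observations allow us to omit all these steps.
\begin{itemize}
\item We fix a finite set $A$ of unit vectors and work with the proportions
$f_a(x,t)$ of fluid moving with velocity $a\in A$. The wave which exchanges two
velocities $a$ and $b$ has a direction and a speed that depend on $a$ and $b$
only. It can therefore be added on the whole domain at once, with the explicit
amplitude $f_af_b$.
\item The increments are almost orthogonal in $L^2_x$, uniformly in time. Hence
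the iterates converge strongly at each time and the amplitudes $f_af_b$ tend to
zero. No rate of convergence is needed.
\item The construction works on arbitrary open subsets of a space-time
cylinder, and flows on disjoint sets can be added. We take for $v^0$ a time
slice of one flow, and obtain (a), (b) and (c) by adding a second flow, or
none, inside a cone.
\end{itemize}

Several ingredients are borrowed. The relaxation to a linear system is from
\cite{DS1}. The potential in Lemma~\ref{l:wave} is that of \cite{DS2}, written
differently, and so are the use of constant speed in the local energy balance
and the deduction of Theorem~\ref{t:gas}. Admissible solutions with finitely
many states were constructed by Luo, Xie and Xin \cite{LXX}, for compressible
flows with source terms and within the framework of \cite{DS2}. We claim no
novelty for the finite range of our solutions, which serves here to shorten the
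proof. Adding one wave at a time with a smooth amplitude goes back to Nash
\cite{N}. That rapidly increasing frequencies force strong convergence is a
familiar principle \cite{MS}, and our version of it imitates the proof of the
$L^2$ martingale convergence theorem. Almost orthogonal increments also appear
in the recent self-contained existence proof of Demmel and Wiedemann \cite{DW},
which gives the weak energy inequality for all data but leaves the strong and
local ones open. Finally, oscillations confined to a wedge issuing from the
initial time occur in \cite{Sz,CDK}, and time slices of wild solutions are used
as data in, for instance, \cite{AF}.

None of these results is used in the proofs below. We do not reprove the
general subsolution criterion of \cite{DS2}, which is of independent interest
but is not needed for the two theorems.

Section~\ref{s:adm} collects the definitions. In Section~\ref{s:fill} we state
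the basic existence result, Proposition~\ref{p:main}, and in
Section~\ref{s:proof} we prove it. The initial datum is chosen in
Section~\ref{s:data}, and the theorems are deduced in Section~\ref{s:thms}.

\section{The notions of admissibility}\label{s:adm}

\subsection{Global energy conditions}
We write $L^2_w$ for $L^2(\R^n;\R^n)$ with its weak topology. Given a weak
solution $v\in C([0,\infty[;L^2_w)$ with $v(\cdot,0)=v^0$, put
$$
E(t)=\frac12\int_{\R^n}|v(x,t)|^2\,dx .
$$
The \emph{weak energy inequality} requires $E(t)\leq E(0)$ for every $t>0$. The
\emph{strong energy inequality} requires $E(t)\leq E(s)$ for all $t>s\geq0$.
The (strong) \emph{energy equality} requires $E$ to be constant.

\subsection{The local energy condition}
Following Duchon and Robert \cite{DR}, a bounded solution $(v,p)$ satisfies the
\emph{local energy inequality} if
\begin{equation}\label{e:local}
\partial_t\frac{|v|^2}{2}+\dv\Bigl[\Bigl(\frac{|v|^2}{2}+p\Bigr)v\Bigr]\leq 0
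\end{equation}
as distributions on $\R^n\times\,]0,\infty[$. If the left-hand side vanishes,
it satisfies the \emph{local energy equality}.

\subsection{Admissibility for the $p$-system}
Let the internal energy $e$ be given by $P(r)=r^2e'(r)$, and set
$\mathcal E=\rho e(\rho)+\frac12\rho|v|^2$. A bounded distributional solution
of \eqref{e:gas} is \emph{admissible} if
\begin{equation}\label{e:entropy}
\int_0^\infty\!\!\int_{\R^n}\bigl[\mathcal E\,\partial_t\psi
+(\mathcal E+P(\rho))\,v\cdot\nabla\psi\bigr]\,dx\,dt
+\int_{\R^n}\mathcal E^0\,\psi(\cdot,0)\,dx\geq0
\end{equation}
for all nonnegative $\psi\in C_c^\infty(\R^{n+1})$. Here $\mathcal E^0$ is the
energy density of the initial data.

\section{Wild solutions on a prescribed open set}\label{s:fill}

\subsection{Finitely many velocities}
Let $e_1,\dots,e_n$ be the standard basis of $\R^n$ and consider the finite set
of unit vectors
$$
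A=\{\pm e_i\}\cup\Bigl\{\frac{\pm e_i\pm e_j}{\sqrt2}:\ i<j\Bigr\}.
$$
We denote by $(\delta_a)_{a\in A}$ the standard basis of the Euclidean space
$\R^A$, and by $\bar f\in\R^A$ the uniform probability vector. Let $\Sym$ be
the space of symmetric $n\times n$ matrices. The first two moments of
$f\in\R^A$ are
$$
V(f)=\sum_{a\in A}f_a\,a\in\R^n,\qquad
M(f)=\sum_{a\in A}f_a\,a\otimes a\in\Sym .
$$
Note that $\tr M(f)=\sum_a f_a$.

\begin{lemma}\label{l:moments}
The linear map $(V,M):\R^A\to\R^n\times\Sym$ is onto. Moreover $V(\bar f)=0$
and $M(\bar f)=\frac1nI_n$.
\end{lemma}

\begin{proof}
The images of $\delta_a-\delta_{-a}$ and $\delta_a+\delta_{-a}$ are $(2a,0)$
and $(0,2a\otimes a)$. Taking $a=e_i$ and $a=(e_i+e_j)/\sqrt2$, we obtain a
spanning set. Next, $A$ is invariant under sign changes and permutations of the
coordinates. Hence $V(\bar f)=0$, and $M(\bar f)$ is a multiple of $I_n$ with
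trace $1$.
\end{proof}

\subsection{The existence result}
Let $B$ be the open unit ball of $\R^n$. For $U\subset B\times\R$ we write
$U_t=\{x:(x,t)\in U\}$.

\begin{definition}\label{d:fill}
A measurable field $v:\R^{n+1}\to\R^n$ \emph{fills} $U$ if
\begin{itemize}
\item[(i)] for every $t\in\R$, $v(\cdot,t)$ is weakly divergence-free and
$|v(\cdot,t)|=\one_{U_t}$ almost everywhere;
\item[(ii)] for all $s<t$ and all $\varphi\in C_c^\infty(\R^{n+1};\R^n)$,
\begin{equation}\label{e:fill}
\Bigl[\int_{\R^n}v\cdot\varphi\,dx\Bigr]_s^t
=\int_s^t\!\!\int_{\R^n}\Bigl[v\cdot\partial_t\varphi
+\Bigl\langle v\otimes v-\frac{|v|^2}{n}I_n,\nabla\varphi\Bigr\rangle\Bigr]
\,dx\,d\tau .
\end{equation}
\end{itemize}
\end{definition}

Such a field is a weak solution of \eqref{e:euler} with datum $v(\cdot,0)$ and
pressure $p=-|v|^2/n$. It also belongs to $C(\R;L^2_w)$. Indeed,
\eqref{e:fill} shows that $t\mapsto\int v(\cdot,t)\cdot\varphi\,dx$ is
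Lipschitz for each $\varphi\in C_c^\infty(\R^n;\R^n)$, and $v(\cdot,t)$ is
bounded in $L^2$.

\begin{proposition}\label{p:main}
Every open set $U\subset B\times\R$ is filled by a field with values in
$A\cup\{0\}$.
\end{proposition}

\section{Proof of Proposition \ref{p:main}}\label{s:proof}

In \ref{ss:iter} we state the perturbation property and deduce the proposition
from it. The waves are built in \ref{ss:wave}, and the perturbation property is
proved in \ref{ss:pert}.

\subsection{Subsolutions and the iteration}\label{ss:iter}
For maps $f:\R^{n+1}\to\R^A$ consider the linear system
\begin{equation}\label{e:lin}
\partial_tV(f)+\dv M(f)=0,\qquad \dv V(f)=0 .
\end{equation}

\begin{definition}
A \emph{subsolution} is a smooth solution $f$ of \eqref{e:lin} whose components
are positive with sum $1$, and which equals $\bar f$ outside a compact subset
of $U$.
\end{definition}

The constant $\bar f$ is an example. We write $\langle\cdot,\cdot\rangle_t$ and
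$\|\cdot\|_t$ for the scalar product and the norm of $L^2(B;\R^A)$, applied to
the slices at time $t$. Every subsolution satisfies $\|f\|_t^2\leq|B|$.

\begin{lemma}[Perturbation property]\label{l:pert}
Let $f$ be a subsolution, let $a,b\in A$ be distinct, and let
$\chi\in C_c^\infty(U)$ with $0\leq\chi\leq1$. There are maps $g^\lambda$ such
that $f+g^\lambda$ is a subsolution for all large $\lambda$, and
$$
\langle g^\lambda,h\rangle_t\to0,\qquad
\|g^\lambda\|_t^2\to\int_B(\chi f_af_b)^2(x,t)\,dx
$$
as $\lambda\to\infty$, uniformly in $t\in\R$, for each smooth
$h:\R^{n+1}\to\R^A$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p:main}]
Choose $\chi_j\in C_c^\infty(U)$ with $0\leq\chi_j\leq1$ and
$\chi_j\to\one_U$ pointwise. Choose also a sequence $(a_j,b_j)$ of pairs of
distinct elements of $A$ in which every such pair occurs infinitely often.
Starting from $f^0=\bar f$, Lemma~\ref{l:pert} gives subsolutions
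$f^1,f^2,\dots$ such that, for all $j\geq0$ and all $t\in\R$,
\begin{align}
|\langle f^{j+1}-f^j,f^i\rangle_t|&\leq2^{-j}\qquad\text{for }i=0,\dots,j,
\label{e:orth}\\
\int_B\bigl(\chi_jf^j_{a_j}f^j_{b_j}\bigr)^2(x,t)\,dx
&\leq\|f^{j+1}-f^j\|_t^2+2^{-j}.\label{e:size}
\end{align}

\medskip
{\bf Step 1. Strong convergence at every time.}
Fix $t$. For $i<j$, summing \eqref{e:orth} gives
$|\langle f^j-f^i,f^i\rangle_t|\leq2^{1-i}$. Therefore
\begin{equation}\label{e:cauchy}
0\leq\|f^j-f^i\|_t^2\leq\|f^j\|_t^2-\|f^i\|_t^2+2^{2-i}.
\end{equation}
Letting first $j$ and then $i$ tend to infinity, we find
$\limsup_i\|f^i\|_t\leq\liminf_j\|f^j\|_t$. So the bounded sequence
$\|f^j\|_t$ converges, and by \eqref{e:cauchy} the sequence $f^j(\cdot,t)$ is
Cauchy in $L^2(B)$. Call its limit $f(\cdot,t)$, and extend it by $\bar f$
outside $B$. By dominated convergence, $f^j$ is also Cauchy in
$L^2_{loc}(\R^{n+1})$, so we may take $f$ jointly measurable in $(x,t)$.

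\medskip
{\bf Step 2. The limit is a pure state.}
Fix $t$ again. Almost everywhere, $f(\cdot,t)$ is a probability vector, and it
equals $\bar f$ outside $U_t$. Given $a\neq b$, let $j\to\infty$ in
\eqref{e:size} along the indices with $(a_j,b_j)=(a,b)$. The right-hand side
tends to zero by Step~1. The three factors on the left are bounded by $1$ and
converge in $L^2(B)$. Hence
$$
\int_{U_t}(f_af_b)^2(x,t)\,dx=0\qquad\text{for all }a\neq b .
$$
Thus, for almost every $x\in U_t$, the vector $f(x,t)$ is one of the
$\delta_a$. Put $v=V(f)$. Then $v(\cdot,t)\in A$ almost everywhere in $U_t$
and, by Lemma~\ref{l:moments}, $v(\cdot,t)=0$ almost everywhere outside $U_t$.
In both cases
\begin{equation}\label{e:closure}
M(f)-\frac1nI_n=v\otimes v-\frac{|v|^2}{n}I_n .
\end{equation}

\medskip
{\bf Step 3. The equations.}
Each $V(f^j)(\cdot,t)$ is divergence-free, hence so is $v(\cdot,t)$. Testing
the first equation of \eqref{e:lin} with $\varphi$ gives
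$$
\Bigl[\int_{\R^n}V(f^j)\cdot\varphi\,dx\Bigr]_s^t
=\int_s^t\!\!\int_{\R^n}\Bigl[V(f^j)\cdot\partial_t\varphi
+\Bigl\langle M(f^j)-\frac1nI_n,\nabla\varphi\Bigr\rangle\Bigr]\,dx\,d\tau .
$$
By Step~1 we can pass to the limit on both sides. In view of
\eqref{e:closure}, the result is \eqref{e:fill}.
\end{proof}

\subsection{Localized waves}\label{ss:wave}
Below, $O(1/\lambda)$ refers to a bound which is uniform on $\R^{n+1}$.

\begin{lemma}\label{l:wave}
Let $a,b\in A$ be distinct. There is a phase $\theta(x,t)=k\cdot x-\sigma t$,
with $|k|=1$, which has the following property. For each
$\phi\in C_c^\infty(\R^{n+1})$ and $\lambda\geq1$ there is a smooth solution
$g^\lambda$ of \eqref{e:lin}, supported in $\supp\phi$, whose components have
sum $0$ and which satisfies
\begin{equation}\label{e:wave}
g^\lambda=\phi\cos(\lambda\theta)\,(\delta_a-\delta_b)+O(1/\lambda).
\end{equation}
\end{lemma}

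\begin{proof}
The vector $d=a-b$ is orthogonal to $a+b$, because $|a|=|b|$. So we can write
$a+b=2\sigma k$ with $\sigma\in\R$ and a unit vector $k\perp d$. (If $a+b=0$,
take $\sigma=0$ and any such $k$; this is where $n\geq2$ is used.) Then
\begin{equation}\label{e:ab}
a\otimes a-b\otimes b=\sigma\,(d\otimes k+k\otimes d).
\end{equation}
Set $\psi=-\lambda^{-3}\phi\sin(\lambda\theta)$ and
$$
z=(k\cdot\nabla\psi)\,d-(d\cdot\nabla\psi)\,k,\qquad
w=\Delta z,\qquad S=-\partial_t(\nabla z+\nabla z^T).
$$
We have $\dv z=0$, and consequently
\begin{equation}\label{e:wS}
\partial_tw+\dv S=0,\qquad \dv w=0,\qquad \tr S=0 .
\end{equation}
The entries of $w$ and $S$ are linear combinations of third derivatives of
$\psi$. The terms in which some derivative falls on $\phi$ are $O(1/\lambda)$.
The other terms are found by replacing $\nabla$ with $k$, $\partial_t$ with
$-\sigma$ and $\psi$ with $\phi\cos(\lambda\theta)$. Using $|k|=1$, $k\perp d$
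and \eqref{e:ab}, we get
$$
(w,S)=\phi\cos(\lambda\theta)\,(a-b,\ a\otimes a-b\otimes b)+O(1/\lambda).
$$
The constant vector on the right is nonzero, and it is the image of
$\delta_a-\delta_b$ under $(V,M)$. By Lemma~\ref{l:moments}, $(V,M)$ has a
linear right inverse $L$ which sends this vector to $\delta_a-\delta_b$:
complete the vector to a basis and choose arbitrary preimages of the other
basis vectors. Put $g^\lambda=L(w,S)$. Then \eqref{e:wave} holds. By
\eqref{e:wS}, $g^\lambda$ solves \eqref{e:lin} and the sum of its components is
$\tr S=0$.
\end{proof}

\subsection{Proof of Lemma \ref{l:pert}}\label{ss:pert}
Take $g^\lambda$ from Lemma~\ref{l:wave} with $\phi=\chi f_af_b$. To see that
$f+g^\lambda$ is a subsolution, only positivity has to be checked. Since $f$ is
constant outside a compact set, all its components are at least some $m>0$. The
main term in \eqref{e:wave} changes only $f_a$ and $f_b$, each by at most
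$f_af_b$. Now
$$
f_a-f_af_b=f_a(1-f_b)\geq f_a^2\geq m^2,
$$
and likewise for $f_b$. So all components of $f+g^\lambda$ are at least
$m^2-O(1/\lambda)$, which is positive for large $\lambda$.

Next, \eqref{e:wave} and the identity $2\cos^2\alpha=1+\cos2\alpha$ give,
uniformly in $t$,
\begin{align*}
\langle g^\lambda,h\rangle_t
&=\int_B\phi\,(h_a-h_b)\cos(\lambda\theta)\,dx+O(1/\lambda),\\
\|g^\lambda\|_t^2
&=\int_B\phi^2\,dx+\int_B\phi^2\cos(2\lambda\theta)\,dx+O(1/\lambda).
\end{align*}
Both oscillatory integrals are $O(1/\lambda)$ uniformly in $t$, because for any
$H\in C_c^\infty(U)$
$$
\int_BH\cos(\lambda\theta)\,dx
=-\frac1\lambda\int_B(k\cdot\nabla H)\sin(\lambda\theta)\,dx .
$$
This proves the lemma. \qed

\section{Choice of the initial datum}\label{s:data}

The cone $\{|x|=t\}$ divides the cylinder $B\times\R$ into the two disjoint
open sets
$$
U^-=\{(x,t):t<|x|<1\},\qquad U^+=\{(x,t):|x|<\min(t,1)\}.
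$$
For every $t$, the slices $U^-_t$ and $U^+_t$ cover $B$ up to a null set, and
$U^+_0$ is empty. Using Proposition~\ref{p:main}, fix a field $v^-$ which fills
$U^-$, and define
$$
v^0=v^-(\cdot,0).
$$
This field is divergence-free and $|v^0|=\one_B$ almost everywhere.

\begin{lemma}\label{l:sum}
Suppose that $w$ fills an open set $W\subset U^+$. Then $v=v^-+w$ is a bounded
weak solution of \eqref{e:euler} in $C([0,\infty[;L^2_w)$, with datum $v^0$ and
pressure $p=-|v|^2/n$. Its energy is
\begin{equation}\label{e:energy}
2E(t)=|B|\max(1-t^n,0)+|W_t|\qquad\text{for every }t\geq0,
\end{equation}
and the left-hand side of \eqref{e:local} equals
$\frac12\partial_t\one_{U^-\cup W}$.
\end{lemma}

\begin{proof}
Since $U^-$ and $W$ are disjoint, all products of $v^-$ and $w$ vanish. Hence
$v$ fills $U^-\cup W$, which gives \eqref{e:energy}. We have $v(\cdot,0)=v^0$
because $W_0$ is empty. Finally, $|v|$ takes only the values $0$ and $1$, so
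the energy flux is $(\frac12|v|^2+p)v=(\frac12-\frac1n)v$, and this is
divergence-free.
\end{proof}

\section{Proofs of Theorem \ref{t:main} and Theorem \ref{t:gas}}\label{s:thms}

\subsection{Theorem \ref{t:main}}
Fix $\eps\in\,]0,1[$. We apply Proposition~\ref{p:main} and Lemma~\ref{l:sum}
with three choices of $W$.

\medskip
{\bf Proof of (a).} Take $W=U^+$, and let $w$ fill it with values in
$A\cup\{0\}$. For every orthogonal matrix $Q$, the rotated field
$w_Q(x,t)=Q\,w(Q^Tx,t)$ fills $U^+$ as well. The solutions $v=v^-+w_Q$ satisfy
$|v(\cdot,t)|=\one_B$ almost everywhere, for every $t$. By Lemma~\ref{l:sum}
they satisfy the energy equality and the local energy equality.

It remains to count them. The field $w$ takes some value $a\in A$ on a subset
of $\{0<t<\eps\}$ of positive measure, and so $w_Q$ takes the value $Qa$ on
such a set. As $Q$ varies, $Qa$ runs through the whole unit sphere, whereas
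each $w_Q$ has finite range. Hence uncountably many of these solutions are
distinct, already on the time interval $]0,\eps[$.

\medskip
{\bf Proof of (b).} Take $W=\emptyset$, that is, $v=v^-$. By \eqref{e:energy},
$E$ is nonincreasing, and it is strictly decreasing on $[0,1]$. So the strong
energy inequality holds and the energy equality fails. The local energy
inequality holds too, since $\partial_t\one_{U^-}\leq0$.

\medskip
{\bf Proof of (c).} Take $W=U^+\setminus\{t=\eps\}$. By \eqref{e:energy},
$E(t)=E(0)$ for $t\neq\eps$, while $E(\eps)=(1-\eps^n)E(0)$. So the weak energy
inequality holds, and the strong one fails for $s=\eps$. \qed

\begin{remark}
In (a) and (b) the energy is continuous, so these solutions are continuous in
time for the strong topology of $L^2$. In (c) one may also take
$W=U^+\cap\{t>\eps\}$. The strong energy inequality then fails for all
$0<s\leq\eps<t$, and not only at an exceptional time.
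\end{remark}

\subsection{Theorem \ref{t:gas}}
Let $\rho=\rho^0$ be equal to $1$ in $B$ and to $2$ outside $B$, at all times,
and put $\mu=\sqrt{n(P(2)-P(1))}>0$. Let $v$ be any of the solutions in (a).
The rescaled field $\tilde v(x,t)=\mu\,v(x,\mu t)$ satisfies the Euler
equations with datum $\mu v^0$ and pressure
$$
-\frac{\mu^2}{n}\one_B=P(\rho)-P(2).
$$
Since $\tilde v$ vanishes outside $B$, we have $\rho\tilde v=\tilde v$ and
$\rho\tilde v\otimes\tilde v=\tilde v\otimes\tilde v$. Therefore
$(\rho,\tilde v)$ solves \eqref{e:gas} with data $(\rho^0,\mu v^0)$. Its energy
density equals $\mathcal E^0$ at every time, and its energy flux
$$
(\mathcal E+P(\rho))\,\tilde v=\Bigl(e(1)+\frac{\mu^2}{2}+P(1)\Bigr)\tilde v
$$
is divergence-free. Hence \eqref{e:entropy} holds, with equality. Different
fields $v$ give different solutions. \qed

\begin{thebibliography}{99}

\bibitem{AF} A.~Abbatiello and E.~Feireisl,
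\emph{On ``discrete'' solutions of the Euler system of gas dynamics},
arXiv:2608.00126 (2026).

\bibitem{BMT} D.~W. Boutros, S.~Markfelder and E.~S. Titi,
\emph{A generalized framework for $L^r$ convex integration and its application
to geophysical models}, arXiv:2606.12192 (2026).

\bibitem{CDK} E.~Chiodaroli, C.~De Lellis and O.~Kreml,
\emph{Global ill-posedness of the isentropic system of gas dynamics},
Comm. Pure Appl. Math. 68 (2015), 1157--1190.

\bibitem{DS1} C.~De Lellis and L.~Sz\'ekelyhidi Jr.,
\emph{The Euler equations as a differential inclusion},
Ann. of Math. (2) 170 (2009), 1417--1436.

\bibitem{DS2} C.~De Lellis and L.~Sz\'ekelyhidi Jr.,
\emph{On admissibility criteria for weak solutions of the Euler equations},
Arch. Ration. Mech. Anal. 195 (2010), 225--260.

\bibitem{DW} J.~Demmel and E.~Wiedemann,
\emph{Global existence of admissible weak solutions for the incompressible
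Euler equations}, arXiv:2612.15427 (2026).

\bibitem{DR} J.~Duchon and R.~Robert,
\emph{Inertial energy dissipation for weak solutions of incompressible Euler
and Navier--Stokes equations}, Nonlinearity 13 (2000), 249--255.

\bibitem{F} E.~Feireisl,
\emph{Weak solutions to problems involving inviscid fluids}, in: Mathematical
Fluid Dynamics, Present and Future, Springer Proc. Math. Stat. 183 (2016),
377--399.

\bibitem{LXX} T.~Luo, C.~Xie and Z.~Xin,
\emph{Non-uniqueness of admissible weak solutions to compressible Euler systems
with source terms}, Adv. Math. 291 (2016), 542--583.

\bibitem{MS} S.~M\"uller and V.~\v{S}ver\'ak,
\emph{Convex integration for Lipschitz mappings and counterexamples to
regularity}, Ann. of Math. (2) 157 (2003), 715--742.

\bibitem{N} J.~Nash,
\emph{$C^1$ isometric imbeddings}, Ann. of Math. (2) 60 (1954), 383--396.

\bibitem{Sch} V.~Scheffer,
\emph{An inviscid flow with compact support in space-time},
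J. Geom. Anal. 3 (1993), 343--401.

\bibitem{Shn1} A.~Shnirelman,
\emph{On the nonuniqueness of weak solution of the Euler equation},
Comm. Pure Appl. Math. 50 (1997), 1261--1286.

\bibitem{Shn2} A.~Shnirelman,
\emph{Weak solutions with decreasing energy of incompressible Euler equations},
Comm. Math. Phys. 210 (2000), 541--603.

\bibitem{Sz} L.~Sz\'ekelyhidi Jr.,
\emph{Weak solutions to the incompressible Euler equations with vortex sheet
initial data}, C. R. Math. Acad. Sci. Paris 349 (2011), 1063--1066.

\end{thebibliography}

\end{document}
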